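\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\mathrm{rank}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title{Maximal $k$-Edge-Connected Subgraphs for Small $k$\\ from Decremental Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Saranurak and Yuan [ESA'23]: for $k=\log^{o(1)}n$, the maximal $k$-edge-connected subgraphs of an undirected unweighted graph with $n$ vertices and $m$ edges can be computed deterministically in $O(m+n^{1+o(1)})$ time. The known proofs rely on dynamic data structures built from hierarchies of expander decompositions. Our algorithm consists of two rules, and the only dynamic subroutine it needs is ordinary connectivity under edge deletions. It takes $O(m)+n\cdot 2^{O(k^4)}\log^{O(k)}n$ time, which is near-linear for every constant $k$.

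The same two rules maintain the answer under edge deletions, in $(m+n)\cdot 2^{O(k^4)}\log^{O(k)}n$ total time.
\end{abstract}

\section{Introduction}

An undirected unweighted graph is \emph{$k$-edge-connected} if it stays connected after the removal of any $k-1$ or fewer edges. In a graph $G=(V,E)$, the inclusion-maximal vertex sets that induce $k$-edge-connected subgraphs partition $V$. This paper is about computing that partition, called the \emph{maximal $k$-edge-connected subgraphs} of $G$.

Depth-first search solves the problem in linear time for $k\le 2$~\cite{Tar72}. For larger $k$, one can keep deleting cuts with fewer than $k$ edges until none is left, and the challenge is to find each cut quickly. For constant $k$, local cut algorithms~\cite{CHI17,FNS20} and Thorup's dynamic minimum cut algorithm~\cite{Tho07,GIKP22} lead to $\tilde O(m+n^{3/2})$ time. Saranurak and Yuan~\cite{SY23} reached $O(m+n^{1+o(1)})$ time for all $k=\log^{o(1)}n$. Their argument is a brief reduction to the dynamic pairwise $k$-edge-connectivity structure of Jin and Sun~\cite{JS21}, whose long and intricate analysis does most of the work. It is natural to ask whether such machinery is needed.

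\paragraph{Our results.}
We show that it is not. We prove the following using two classical tools: dynamic spanning forests~\cite{HLT01} and linear-time forest decomposition~\cite{NI92}.

\begin{theorem}\label{thm:main}
The maximal $k$-edge-connected subgraphs of an undirected unweighted graph with $n$ vertices and $m$ edges can be computed deterministically in
\[
O(m)+n\cdot 2^{O(k^4)}\log^{O(k)}n
\]
time. This is $O(m+n^{1+o(1)})$ whenever $k=o(\log^{1/4}n)$, and in particular for $k=\log^{o(1)}n$.
\end{theorem}

The decremental theorem of~\cite{SY23} follows from the same algorithm.

\begin{theorem}\label{thm:dyn}
The maximal $k$-edge-connected subgraphs of an undirected unweighted graph with $n$ vertices and initially $m$ edges can be maintained deterministically under edge deletions in $(m+n)\cdot 2^{O(k^4)}\log^{O(k)}n$ total time. At any moment, the name of the subgraph containing a given vertex is available in $O(1)$ time.
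\end{theorem}

For constant $k$, both theorems replace the $n^{o(1)}$ overhead by a polylogarithmic one. We know of no earlier bound of this kind for general graphs and any $k\ge3$. We have not optimized the dependence on $k$.

\paragraph{Previous Approaches and Our Techniques.}
In place of~\cite{JS21}, one can now use the dynamic minimum cut algorithms of Jin, Sun, and Thorup~\cite{JST24} or El-Hayek, Henzinger, and Li~\cite{EHL26}. The latter allows much larger $k$ than we do. All three structures maintain an expander decomposition, so that a small cut inside a cluster has a small side that local search can find. They then compress the clusters and recurse. The number of updates is multiplied at each level of the recursion, and must be controlled carefully.

We also use a hierarchy of clusters. Each edge has a level, and the clusters of level $i$ are the components formed by the edges of level at most $i$. Suppose that a small cut splits a cluster into sides $A$ and $B$. If $A$ has at least as many edges to $B$ as to the outside of the cluster, then moving $A$ across does not enlarge the cut. If this fails for both sides, we can afford to \emph{promote} the edges between them to the next level. This dichotomy is not ours. It is the thresholded well-linkedness of Chalermsook et al.~\cite{CDK21}, which builds on Chuzhoy~\cite{Chu12}, and it underlies the boundary-sparse cuts of~\cite{HLRW24,EHL25,EHL26}. The hierarchies of~\cite{EHL25,EHL26} are the closest to ours.

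What differs is how a split is noticed. We hash the edges and set aside those that collide with an edge of the cut. If no edge inside $A$ collides, the components of $A$ show up as components of what remains. This is color coding~\cite{AYZ95}, applied to cuts as in~\cite{CCH16,EHL26}. Our observation is that collisions do no harm. They affect only a tiny fraction of the edges in $A$, so by averaging some remaining component inside $A$ has a very sparse boundary, and such a boundary is also affordable to promote. The hashing has few possible outcomes, and we maintain connected components for all of them. This replaces both expander decomposition and local search.

Finally, as in the decremental expander decompositions of~\cite{BPS20,HKPW23}, clusters only split, and we count promotions over the whole execution. At most half of the edges that ever reach a level go on to the next. Each level is thus a collection of decremental connectivity problems, and the costs of the levels add up rather than multiply.

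\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the tools. Section~\ref{sec:static} proves Theorem~\ref{thm:main}, and Section~\ref{sec:dynamic} proves Theorem~\ref{thm:dyn}. Appendix~\ref{sec:sparse} reproves a known sparsification lemma.

\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges but no loops, and logarithms are to base $2$. As in~\cite{SY23}, we take $m=\poly(n)$. We assume $k,m\ge2$, since otherwise the problem is at most that of finding connected components. A single vertex counts as $k$-edge-connected. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one endpoint in $X$; these edges \emph{leave} $X$. We call $\delta(X)$ a \emph{small cut} if $0<|\delta(X)|<k$. A \emph{spanning forest} of a graph consists of a spanning tree of each component.

We use the following two results.

\begin{theorem}[Dynamic connectivity \cite{HLT01}]\label{thm:hlt}
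A spanning forest of an initially empty $n$-vertex graph can be maintained deterministically under edge insertions and deletions in $O(\log^2 n)$ amortized time per update. A deleted forest edge is replaced by at most one other edge, and the rest of the forest is kept.
\end{theorem}

\begin{theorem}[Forest decomposition \cite{NI92}]\label{thm:ni}
The edges of a graph $G$ can be partitioned deterministically in $O(m+n)$ time into forests $T_1,T_2,\dots$ such that each $T_j$ is a spanning forest of $G-(T_1\cup\dots\cup T_{j-1})$.
\end{theorem}

The second is needed only to make the dependence on $m$ linear, through a lemma of Georgiadis et al.~\cite{GIKP22} that builds on Bencz\'ur and Karger~\cite{BK15}. Appendix~\ref{sec:sparse} contains a short proof.

\begin{lemma}\label{lem:sparse}
For $t=\lceil k\ln(kn)\rceil+1$, the graph $(V,\,T_1\cup\dots\cup T_t)$ has the same maximal $k$-edge-connected subgraphs as $G$.
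\end{lemma}

\section{The Static Algorithm}\label{sec:static}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:main}
The maximal $k$-edge-connected subgraphs can be computed deterministically in $(m+n)\cdot 2^{O(k^4)}\log^{O(k)}n$ time.
\end{lemma}

Applying it to the graph of Lemma~\ref{lem:sparse}, which has $O(kn\log(kn))$ edges and is found in $O(m+n)$ time, gives Theorem~\ref{thm:main}.

From now on, $G$ is the current graph and $m$ is the initial number of edges. Identify the edges with the integers $1,\dots,m$, and set
\[
L=\lceil\log m\rceil,\qquad \lambda=6k^2L,\qquad \eps=2^{-20k^3},\qquad \theta=\frac{\eps}{k\lambda}.
\]
Our first tool is hashing modulo primes, as in~\cite{FKS84}. Let $\cF$ be the family of all edge sets
\[
\{e: e\bmod p\in R\},
\]
where $p$ is one of the first $P=2kL/\theta$ primes and $R$ is a set of fewer than $k$ residues modulo $p$. Note that $\emptyset\in\cF$. Since the $P$-th prime is $O(P\log P)$, we have $|\cF|\le P^{O(k)}\le 2^{O(k^4)}\log^{O(k)}n$.

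\begin{lemma}\label{lem:hash}
Let $D$ be a set of fewer than $k$ edges, and let $E_1,E_2$ be edge sets disjoint from $D$. Then some $F\in\cF$ satisfies $D\subseteq F$ and $|F\cap E_j|\le\theta|E_j|$ for $j=1,2$.
\end{lemma}

\begin{proof}
Pick $p$ uniformly among the first $P$ primes, and let $R$ be the set of residues of $D$. An edge $e\notin D$ lies in $F$ only if $p$ divides $|e-d|$ for some $d\in D$. Each of these positive integers is less than $2^L$, and so has fewer than $L$ prime divisors. Hence $\Pr[e\in F]<kL/P=\theta/2$. By Markov's inequality, each of the two bounds fails with probability less than $1/2$.
\end{proof}

Every edge has a \emph{level}, initially $0$. To \emph{promote} an edge is to raise its level by one.

\begin{definition}
For $i\ge0$ and $F\in\cF$, let $H_{i,F}$ be the graph on $V$ formed by the edges of level less than $i$ and the level-$i$ edges outside $F$. The vertex sets of its components are the \emph{$(i,F)$-pieces}. The $(i,\emptyset)$-pieces are called \emph{$i$-clusters}.

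For $S\subseteq V$, let $w_i(S)$ be the number of level-$i$ edges leaving $S$. The \emph{mass} of $S$ is
\[
\mu_i(S)=\sum_{v\in S}\bigl(\eps\cdot\deg_{i}(v)+\deg_{>i}(v)\bigr),
\]
where $\deg_i(v)$ and $\deg_{>i}(v)$ count the edges at $v$ of level $i$ and of level greater than $i$. An $(i,F)$-piece $S$ is \emph{loose} if
\begin{equation}\label{eq:loose}
w_i(S)\le\Bigl(1-\frac1k\Bigr)\mu_i(S)
\qquad\text{and}\qquad
w_i(S)\le k+\frac{\mu_i(S)}{\lambda}.
\end{equation}
\end{definition}

Each $(i,F)$-piece lies inside one $i$-cluster, and no edge of level less than $i$ leaves it. Algorithm~\ref{alg:main} is the whole algorithm.

\begin{algorithm}[ht]
\caption{Compute the maximal $k$-edge-connected subgraphs}\label{alg:main}
\DontPrintSemicolon
Give every edge level $0$.\;
\While{one of the two rules applies for some $i\ge 0$ and $F\in\cF$}{
\textsc{Delete}: if $\delta(S)$ is a small cut for an $(i,F)$-piece $S$, delete $\delta(S)$ from $G$.\;
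\textsc{Promote}: if an $i$-cluster contains two loose $(i,F)$-pieces $S\neq S'$ with $\mu_i(S)\le\mu_i(S')$, promote all level-$i$ edges leaving $S$.\;
}
\Return the vertex sets of the connected components of $G$.\;
\end{algorithm}

\paragraph{Correctness.}
We first record two invariants.

\begin{lemma}\label{lem:inv}
Each graph $H_{i,F}$ only loses edges. Every edge of level greater than $i$ joins two different $i$-clusters.
\end{lemma}

\begin{proof}
The first claim holds because levels never decrease. For the second, consider the moment when the edge was promoted from level $i$, as an edge leaving some piece $S$. Right afterwards no edge of level at most $i$ leaves $S$, so the endpoints are in different $i$-clusters. Clusters never merge, by the first claim.
\end{proof}

The central fact is that the two rules cannot overlook a small cut.

\begin{lemma}\label{lem:complete}
If neither rule applies, then $G$ has no small cut.
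\end{lemma}

\begin{proof}
Suppose otherwise. Choose a small cut $\delta(X)$ with the fewest edges of level $0$, subject to that the fewest of level $1$, and so on. Let $i$ be the lowest level that occurs in $\delta(X)$, and let $C$ be an $i$-cluster containing a level-$i$ edge of $\delta(X)$. Put $A=C\cap X$ and $B=C\setminus X$, and let $D\subseteq\delta(X)$ be the set of edges between $A$ and $B$. Then $0<|D|<k$, and by Lemma~\ref{lem:inv} all edges of $D$ have level exactly $i$.

Let $E_A$ and $E_B$ be the sets of level-$i$ edges inside $A$ and inside $B$, and let $F$ be given by Lemma~\ref{lem:hash} for $D,E_A,E_B$. As $D\subseteq F$, both $A$ and $B$ are unions of $(i,F)$-pieces. We show that $A$ contains a loose one. By symmetry so does $B$, and then \textsc{Promote} applies, a contradiction.

Let $c=|F\cap E_A|$, and let $r$ be the number of edges between $A$ and $V\setminus C$. These $r$ edges have level greater than $i$. A level-$i$ edge that leaves a piece in $A$ belongs to $D$ or to $F\cap E_A$. Summing over the $(i,F)$-pieces $S\subseteq A$, we therefore have
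\[
\sum_S w_i(S)\le |D|+2c
\qquad\text{and}\qquad
\sum_S\mu_i(S)=\mu_i(A)\ge 2\eps|E_A|+r.
\]

\emph{Case 1: $c\ge1$.} Here $|D|+2c\le 2kc\le 2k\theta|E_A|\le\mu_i(A)/\lambda$. So some piece $S\subseteq A$ has $w_i(S)\le\mu_i(S)/\lambda$. This piece is loose, because $1/\lambda\le 1-1/k$.

\emph{Case 2: $c=0$ and $r>|D|$.} Since $|D|+1\le k$, we have $|D|\le(1-1/k)(|D|+1)\le(1-1/k)\mu_i(A)$. So some piece $S\subseteq A$ has $w_i(S)\le(1-1/k)\mu_i(S)$. It also has $w_i(S)\le|D|<k$, so it is loose.

\emph{Case 3: $c=0$ and $r\le|D|$.} We rule this case out. The set $\delta(X\setminus A)$ is the symmetric difference of $\delta(X)$ and $\delta(A)$. Compared with $\delta(X)$, it loses $D$ and gains at most $r\le|D|$ edges, all of level greater than $i$. Thus it has fewer than $k$ edges, none below level $i$, and fewer of level $i$ than $\delta(X)$ has. By the choice of $X$ it must be empty, which means $\delta(A)=\delta(X)$.

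Now take any $(i,F)$-piece $S\subseteq A$. By $c=0$ and Lemma~\ref{lem:inv}, every edge inside $A$ belongs to $H_{i,F}$, so $\delta(S)\subseteq\delta(A)$. Also $\delta(S)\ne\emptyset$, since $C$ is connected and $S\neq C$. Hence $\delta(S)$ is a small cut and \textsc{Delete} applies, a contradiction.
\end{proof}

A small cut cannot contain an edge of a $k$-edge-connected subgraph. So every $k$-edge-connected subgraph of the input survives intact and lies within one returned component. Conversely, each returned component is $k$-edge-connected by Lemma~\ref{lem:complete}. The output is therefore the required partition.

\paragraph{Running Time.}
Let $M_i$ be the number of edges that have had level $i$ at some time so far. In particular, $M_0=m$.

\begin{lemma}\label{lem:halve}
At all times, $M_{i+1}\le M_i/2$ for every $i\ge0$.
\end{lemma}

\begin{proof}
Fix $i$. We use the potential
\[
\Phi=\sum_{i\text{-clusters }C}f(\mu_i(C)),
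\qquad\text{where}\quad f(x)=x\,h(x),\quad h(x)=x^{1/L}e^{-K/x},\quad K=12k^3,
\]
and $h(0)=0$. The two factors of $h$ will pay for the terms $\mu_i(S)/\lambda$ and $k$ in~\eqref{eq:loose}, respectively. Since $h$ is increasing, $f$ is increasing and $f(x)+f(y)\le f(x+y)$. Thus lowering masses or splitting clusters never raises $\Phi$. In particular, deleting an edge never raises it. Promotions from levels other than $i-1$ and $i$ leave it unchanged.

\emph{An edge entering level $i$ raises $\Phi$ by at most $16\eps$.} Masses are at most $2m$, and for $0<x\le2m$ we have $x^{1/L}\le4$ and
\[
f'(x)=x^{1/L}\Bigl(1+\frac1L+\frac Kx\Bigr)e^{-K/x}\le 8,
\]
using $(2+y)e^{-y}\le2$ for $y\ge0$. The entering edge leaves the $i$-clusters unchanged and adds $2\eps$ to the mass of one of them, which proves the claim. For $i=0$, the same bound on $f'$ shows that initially $\Phi\le16\eps m$. For $i>0$, initially $\Phi=0$.

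\emph{Promoting $w$ edges from level $i$ lowers $\Phi$ by at least $we^{-K}$.} Let \textsc{Promote} act on the piece $S$ in the cluster $C$, and put $w=w_i(S)$, $a=\mu_i(S)$ and $b=\mu_i(C\setminus S)$. We have $b\ge a$ because $S'\subseteq C\setminus S$. We have $w\ge1$ because $C$ is connected in $H_{i,\emptyset}$ and $S\ne C$. By~\eqref{eq:loose}, $a-w\ge a/k$.

After the promotion, $S$ and $C\setminus S$ are unions of clusters, and their masses are at most $a+w$ and $b+w$. Since $h(b+w)\le h(a+b)$ and $h(2a)\le h(a+b)$, the potential drops by at least
\[
f(a+b)-f(b+w)-f(a+w)\ \ge\ (a-w)\,h(2a)-(a+w)\,h(a+w).
\]
The derivative of $\ln h$ is $g(x)=\frac1{Lx}+\frac K{x^2}$, which is decreasing. Hence
\[
h(2a)\ \ge\ h(a+w)\,e^{(a-w)g(2a)}\ \ge\ h(a+w)\bigl(1+(a-w)\,g(2a)\bigr),
\]
and the drop is at least $h(a+w)\bigl((a-w)^2g(2a)-2w\bigr)$. By~\eqref{eq:loose},
\[
(a-w)^2g(2a)\ \ge\ \frac{a^2}{k^2}\Bigl(\frac1{2La}+\frac{K}{4a^2}\Bigr)=3\Bigl(\frac a\lambda+k\Bigr)\ \ge\ 3w.
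\]
So the drop is at least $w\,h(a+w)\ge w\,h(1)=we^{-K}$, as claimed.

As $\Phi\ge0$, the two claims give $e^{-K}M_{i+1}\le16\eps M_i$. Finally, $16\eps e^K\le 2^{4-20k^3+18k^3}\le1/2$.
\end{proof}

It follows that no edge exceeds level $L$, and that edges are promoted at most $m$ times in total. Every application of a rule deletes or promotes an edge, so the algorithm terminates. For $i>L$, the pieces are the components of $G$ and neither rule applies. It remains to maintain the pieces for the $(L+1)|\cF|$ pairs $(i,F)$ with $i\le L$.

For each such pair, run Theorem~\ref{thm:hlt} on $H_{i,F}$, which by Lemma~\ref{lem:inv} undergoes at most $m$ deletions. Every vertex stores the name of its piece. When a tree splits without a replacement edge, traverse the two new trees in lockstep and rename the one with fewer vertices. Each vertex is then renamed at most $\log n$ times per pair. For every piece $S$, store its mass and lists, with their lengths, of its vertices, of $\delta(S)$, and of the level-$i$ edges in $\delta(S)$. Renaming a vertex $v$ takes $O(1+\deg v)$ changes to these records, and deleting or promoting an edge takes $O(1)$. This amounts to $O((m+n)\log n)$ changes per pair.

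To find an applicable rule, keep a list of the pieces $S$ for which $\delta(S)$ is a small cut. For each pair $(i,F)$ and each $i$-cluster, keep a list of the loose $(i,F)$-pieces in that cluster. Also keep a list of those lists that have at least two members. After applying a rule and updating the records, test and refile each piece whose records changed or which contains a vertex whose $i$-cluster was renamed. No other piece needs to move, and there are $O((m+n)\log n)$ such tests per pair.

All masses are multiples of $\eps$ bounded by $2m$, so each change or test takes $\poly(k,\log n)$ time. The total time is $|\cF|\cdot(m+n)\cdot\poly(k,\log n)$, which proves Lemma~\ref{lem:main}.

\section{The Decremental Algorithm}\label{sec:dynamic}

We now prove Theorem~\ref{thm:dyn}. Let $G^*$ be the graph undergoing deletions. Run Algorithm~\ref{alg:main} on a working copy $G$ of it, and keep all levels and data structures. When an edge is deleted from $G^*$, delete it from $G$ if it is still present, and resume the \textbf{while} loop.

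\paragraph{Correctness.}
At all times, $G$ is a subgraph of $G^*$ that contains every $k$-edge-connected subgraph of $G^*$. Deleting an edge $e$ from both graphs preserves this, because a $k$-edge-connected subgraph of $G^*-e$ is also one of $G^*$ and avoids $e$. Deleting a small cut of $G$ preserves it as before. Whenever the loop stops, the components of $G$ are $k$-edge-connected by Lemma~\ref{lem:complete}. Hence they are the maximal $k$-edge-connected subgraphs of $G^*$.

\paragraph{Running Time.}
Lemmas~\ref{lem:inv} and~\ref{lem:halve} and the implementation make no use of the reason an edge is deleted. So the bound of Lemma~\ref{lem:main} covers the entire sequence of updates. The components of $G$ are its $L$-clusters, whose names are stored at the vertices, so a query takes $O(1)$ time.

\appendix

\section{Sparsification by Forest Decomposition}\label{sec:sparse}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
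Let $H=(V,\,T_1\cup\dots\cup T_t)$, and let $\cP$ be its partition into maximal $k$-edge-connected subgraphs. Call an edge \emph{crossing} if it joins different parts of $\cP$. Let $H/\cP$ be obtained by contracting each part and discarding loops. It has no $k$-edge-connected subgraph on two or more vertices, since expanding the parts in such a subgraph would contradict their maximality.

Consequently, any subgraph $Q$ of $H/\cP$ can be emptied by repeatedly deleting small cuts. Each such deletion lowers $\rank(Q)$, the number of edges in a spanning forest of $Q$. Hence $|E(Q)|\le(k-1)\rank(Q)$.

Let $Q_j$ be the subgraph of $H/\cP$ formed by the crossing edges of $T_j\cup\dots\cup T_t$, and let $s_j=|E(Q_j)|$. The endpoints of every edge of $T_j\cup\dots\cup T_t$ are connected in $T_j$, so the crossing edges of $T_j$ contain a spanning forest of $Q_j$. For $j<t$, this gives
\[
s_j-s_{j+1}\ \ge\ \rank(Q_j)\ \ge\ s_j/k.
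\]
Since $s_1\le(k-1)n$, we get $s_t\le(k-1)n\,e^{-(t-1)/k}<1$. Thus $T_t$ has no crossing edge.

Every edge of $G$ outside $H$ has its endpoints connected in $T_t$, and so is not crossing. Therefore $G/\cP=H/\cP$. A $k$-edge-connected subgraph of $G$ that met two parts would contract to a $k$-edge-connected subgraph of $H/\cP$ on at least two vertices, which is impossible. As every part induces a $k$-edge-connected subgraph of $G$, the partition $\cP$ is also the answer for $G$.
\end{proof}

\end{document}
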